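\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{{\mathbf 1}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\BX}{{\mathbb X}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{A short proof of the chaos expansion for the Dirichlet--Ferguson process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider square integrable functions of a Dirichlet--Ferguson process on
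an arbitrary measurable space. Peccati established a chaos expansion for such
functions, and Last and Picker found a closed formula for its kernels. We give
a short and self-contained proof of both results. The point is to read the
$n$-th kernel as an $n$-th order difference with respect to the parameter
measure. Up to normalization, the $m$-th moment measure of the process is a
polynomial of degree $m$ in this parameter, so that its differences of order
$n\ge m$ can be read off from the leading term. This one identity yields the
expansion, the formula for the kernels, the orthogonality relations and
uniqueness.
\end{abstract}

\bigskip

\noindent
{\bf Keywords:}
Dirichlet--Ferguson process, chaos expansion, Mecke-type equation,
difference operator, orthogonal polynomials

\vspace{0.1cm}
\noindent
{\bf AMS MSC 2020:} 60G57, 60G55, 60H07

\section{Introduction}

Let $\zeta$ be a {\em Dirichlet--Ferguson process} (DF process) on a
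measurable space $(\BX,\cX)$, whose parameter measure $\rho$ has total mass
$\theta\in(0,\infty)$. This random probability measure was introduced in
\cite{Ferguson73} as a prior for nonparametric problems. Peccati
\cite{Peccati08} proved that each square integrable function $F$ of $\zeta$
has a unique orthogonal {\em chaos expansion}
\begin{equation}\label{e:chaos}
F=\BE F+\sum_{n=1}^\infty\int f_n(x)\,\zeta^n(\dd x)
\end{equation}
with symmetric kernels $f_n$ that satisfy the centring condition
\eqref{e:centred} below. Last and Picker \cite[Theorem 3.3]{LastPicker26}
obtained the closed formula \eqref{e:kernel} for these kernels on a general
phase space, and built a Malliavin calculus for $\zeta$ on this theorem. Our
aim is to give a simple proof of their theorem in its full generality.

The argument in \cite{Peccati08} starts from the Hoeffding decomposition of
finite urn sequences \cite{Peccati04}. It produces the coefficients of the
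kernels as limits of recursively defined numbers. The proof in
\cite{LastPicker26} derives the orthogonality relations from iterated
integral identities, checks the centring of \eqref{e:kernel} by cancelling
terms, and obtains completeness from a full combinatorial expansion of the
moment measures under the addition of Dirac masses. It takes eight lemmas and
propositions, supported by two appendices. For finite $\BX$ the coefficients
in \eqref{e:kernel} already occur in the formula of Griffiths
\cite{Griffiths79} for the orthogonal polynomial kernels of the Dirichlet
distribution. Griffiths and Span\`o \cite[Section 2]{GriffithsSpano13} prove
that formula by diagonalizing a family of integral operators, using leading
terms of rising factorials, and then inverting the triangular matrix of
eigenvalues.

None of these computations is needed here. Up to a constant factor,
\eqref{e:kernel} is the $n$-th order difference at $\rho$, in the directions
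$\delta_{x_1},\ldots,\delta_{x_n}$, of the function
\begin{equation}\label{e:Phi}
\alpha\mapsto \alpha(\BX)(\alpha(\BX)+1)\cdots(\alpha(\BX)+n-2)\,\BE F(\zeta_\alpha),
\end{equation}
where $\zeta_\alpha$ is a DF process with parameter measure $\alpha$ and the
product has $n-1$ factors. If $F$ is a polynomial in $\zeta$ of degree less
than $n$, then the product cancels the denominator in the moment formula for
$\zeta_\alpha$. Hence \eqref{e:Phi} is a polynomial in $\alpha$ of degree less
than $n$, and the difference is zero. If $F$ is orthogonal to the polynomials
of degree at most $n$, then every term of the difference is zero. So only the
component of $F$ of degree exactly $n$ contributes, and it does so through a
single term.

The tools behind this observation are classical. Filtering by degree is the
usual construction of orthogonal polynomials, and extracting a coefficient by
an alternating sum is the usual polarization argument. Rising factorials of
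measures are treated as polynomials, together with difference operators, in
\cite[Section 5.2]{FKLO19}. A qualitative form of the case $m=n$ of our Lemma
\ref{l:difference} is \cite[Lemma 3.11]{LastPicker26}. We have not found the
present derivation of the chaos expansion in the literature.

In Section \ref{sec:DF} we fix the notation and recall Ferguson's description
of the posterior distribution. Beyond the existence of the process and its
finite-dimensional moments, this is the only property of $\zeta$ that we use.
In Section \ref{sec:chaos} we state and prove the theorem. The appendix
contains the standard verification of Ferguson's result on a general phase
space.

\section{The Dirichlet--Ferguson process}\label{sec:DF}

Let $(\BX,\cX)$ be any measurable space. We write $\nu(g)$ for the integral of
$g$ with respect to a measure $\nu$. The set $\bM_1$ of probability measures
on $\BX$ carries the $\sigma$-field $\cM_1$ generated by the evaluations
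$\mu\mapsto\mu(B)$, $B\in\cX$. Given a finite measure $\alpha\ne0$ on $\BX$, a
DF process with parameter measure $\alpha$ is a random element $\zeta_\alpha$
of $\bM_1$ such that $(\zeta_\alpha(B_1),\ldots,\zeta_\alpha(B_d))$ has the
Dirichlet distribution with parameters $\alpha(B_1),\ldots,\alpha(B_d)$ for
every measurable partition $B_1,\ldots,B_d$ of $\BX$. (A zero parameter means
that the corresponding component vanishes.) For existence see
\cite{Sethuraman94}. We fix a finite measure $\rho\neq 0$ and put
$\theta:=\rho(\BX)$ and $\zeta:=\zeta_\rho$. The Hilbert space of measurable
$F\colon\bM_1\to\R$ with $\BE F(\zeta)^2<\infty$, modulo almost sure equality,
is denoted by $L^2(\zeta)$. We identify $F$ with $F(\zeta)$.

Let $w^{(n)}:=w(w+1)\cdots(w+n-1)$, with $w^{(0)}:=1$, and
$[n]:=\{1,\ldots,n\}$. For $x\in\BX^n$ and $I\subset[n]$ we put
$x_I:=(x_i)_{i\in I}$ and $\delta_x:=\delta_{x_1}+\cdots+\delta_{x_n}$. For a
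finite measure $\alpha$ on $\BX$ we write $\alpha^n$ for the product measure
and define
\begin{equation}\label{e:rising}
\alpha^{[n]}(\dd x):=(\alpha+\delta_{x_1}+\cdots+\delta_{x_{n-1}})(\dd x_n)
\cdots(\alpha+\delta_{x_1})(\dd x_2)\,\alpha(\dd x_1).
\end{equation}
Functions on $\BX^0$ are constants, and $\alpha^0(c):=\alpha^{[0]}(c):=c$.

Ferguson \cite[Theorem 1]{Ferguson73} showed that, given a sample $x\in\BX^n$
from $\zeta$, the process is again a DF process, now with parameter measure
$\rho+\delta_x$. In integrated form this is the {\em Mecke-type equation}
\begin{equation}\label{e:Mecke}
\theta^{(n)}\,\BE\int f(\zeta,x)\,\zeta^n(\dd x)
=\int \BE f(\zeta_{\rho+\delta_x},x)\,\rho^{[n]}(\dd x),
\end{equation}
valid for all measurable $f\colon\bM_1\times\BX^n\to[0,\infty]$; see Appendix
\ref{sec:Mecke}. Since $\rho$ is arbitrary, \eqref{e:Mecke} contains the
moment formula
\begin{equation}\label{e:moment}
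\alpha(\BX)^{(n)}\,\BE\zeta_\alpha^n(g)=\alpha^{[n]}(g)
\end{equation}
for all finite $\alpha\ne0$ and all bounded measurable $g\colon\BX^n\to\R$. In
particular $\rho^{[n]}$ is symmetric, and its image under $x\mapsto x_I$ is a
multiple of $\rho^{[|I|]}$. We let $L^2_s(\rho^{[n]})$ denote the space of
symmetric functions in $L^2(\rho^{[n]})$.

For $F\in L^2(\zeta)$ and $n\in\N_0$ we define the symmetric function
\begin{equation*}
T_nF(x):=\BE F(\zeta_{\rho+\delta_x}),\quad x\in\BX^n,
\end{equation*}
so that $T_0F=\BE F$. By \eqref{e:Mecke} and Jensen's inequality, $T_nF$ is
well defined $\rho^{[n]}$-a.e., and for $g\in L^2(\rho^{[n]})$ we have
\begin{equation}\label{e:bounds}
\rho^{[n]}\big((T_nF)^2\big)\le\theta^{(n)}\,\BE F^2,\qquad
\theta^{(n)}\,\BE\zeta^n(g)^2\le\rho^{[n]}(g^2).
\end{equation}
Thus $F\mapsto T_nF$ and $g\mapsto\zeta^n(g)$ are continuous linear maps
between the respective $L^2$-spaces. Taking $f(\mu,x)=F(\mu)g(x)$ in
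\eqref{e:Mecke} gives the duality
\begin{equation}\label{e:dual}
\rho^{[n]}(g\,T_nF)=\theta^{(n)}\,\BE F\zeta^n(g),
\quad F\in L^2(\zeta),\ g\in L^2(\rho^{[n]}).
\end{equation}

\section{Chaos expansion}\label{sec:chaos}

For $n\in\N$ let $\bH_n$ be the space of those $h\in L^2_s(\rho^{[n]})$ for
which
\begin{equation}\label{e:centred}
\int h(y,z)\,(\rho+\delta_y)(\dd z)=0,
\quad \rho^{[n-1]}\text{-a.e.\ $y\in\BX^{n-1}$}.
\end{equation}
By \eqref{e:rising}, this condition says that $h$ is orthogonal in
$L^2(\rho^{[n]})$ to all functions of the first $n-1$ variables. The following
is the theorem of \cite{Peccati08} in the explicit form of
\cite{LastPicker26}.

\begin{theorem}\label{t:chaos}
Let $F\in L^2(\zeta)$. For $n\in\N$ and $x\in\BX^n$ define
\begin{equation}\label{e:kernel}
f_n(x):=\frac{\theta+2n-1}{n!}\sum_{I\subset[n]}(-1)^{n-|I|}
(\theta+|I|)^{(n-1)}\,\BE F(\zeta_{\rho+\delta_{x_I}}).
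\end{equation}
Then $f_n\in\bH_n$, and \eqref{e:chaos} holds as an orthogonal series
converging in $L^2(\BP)$. If \eqref{e:chaos} also holds with functions
$g_n\in\bH_n$ in place of the $f_n$, then $g_n=f_n$ $\rho^{[n]}$-a.e.\ for
each $n\in\N$.
\end{theorem}

\begin{remark}\rm
The kernels of a Poisson functional are expectations of iterated differences,
obtained by adding points to the process \cite{LastPenrose11}. As noted in
\cite[Remark 3.4]{LastPicker26}, there is no such pathwise description in the
DF case. By \eqref{e:Phi} the analogy is restored if the points are added to
the parameter measure instead.
\end{remark}

We prepare the proof with two lemmas. For $0\le m\le n$ and $F\in L^2(\zeta)$
we put
\begin{equation}\label{e:D}
D_{n,m}F(x):=\sum_{I\subset[n]}(-1)^{n-|I|}(\theta+|I|)^{(m)}\,T_{|I|}F(x_I),
\quad x\in\BX^n.
\end{equation}
By \eqref{e:bounds}, $D_{n,m}$ is a continuous linear map from $L^2(\zeta)$ to
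$L^2_s(\rho^{[n]})$. Definition \eqref{e:kernel} reads
$n!f_n=(\theta+2n-1)D_{n,n-1}F$.

\begin{lemma}\label{l:difference}
Let $0\le m\le n$ and $g\in L^2_s(\rho^{[m]})$. Then, $\rho^{[n]}$-a.e.,
\begin{equation*}
D_{n,m}\zeta^m(g)=
\begin{cases}
0,&\text{if $m<n$},\\
n!\,g,&\text{if $m=n$}.
\end{cases}
\end{equation*}
\end{lemma}

\begin{proof}
By continuity we may assume that $g$ is bounded. Fix $x\in\BX^n$ and define
\begin{equation*}
\nu_t:=t_1\delta_{x_1}+\cdots+t_n\delta_{x_n},\qquad
p(t):=(\rho+\nu_t)^{[m]}(g),\qquad t\in[0,\infty)^n.
\end{equation*}
By \eqref{e:rising}, $p(t)$ is an $m$-fold iterated integral, each integrator
being the sum of $\nu_t$ and a measure not involving $t$. Multiplying out, we
see that $p$ is a polynomial of degree at most $m$, whose homogeneous part of
degree $m$ is $\nu_t^m(g)$.

Let $e_I\in\{0,1\}^n$ be the indicator vector of $I\subset[n]$. The moment
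formula \eqref{e:moment} with $\alpha=\rho+\delta_{x_I}$ shows that
\begin{equation*}
\big(D_{n,m}\zeta^m(g)\big)(x)=\sum_{I\subset[n]}(-1)^{n-|I|}p(e_I).
\end{equation*}
The alternating sum annihilates every monomial in which one of
$t_1,\ldots,t_n$ is missing. As $p$ has degree at most $n$, the sum therefore
equals the coefficient of $t_1\cdots t_n$ in $p$. For $m<n$ this is $0$. For
$m=n$ it is the coefficient of $t_1\cdots t_n$ in $\nu_t^n(g)$, which is
$n!\,g(x)$ by the symmetry of $g$.
\end{proof}

The orthogonality relations are an integrated form of this identity.

\begin{lemma}\label{l:orth}
Let $n\in\N$, $0\le m\le n$, $g\in L^2_s(\rho^{[m]})$ and $h\in\bH_n$. Then
\begin{equation*}
\BE\zeta^m(g)\zeta^n(h)=
\begin{cases}
0,&\text{if $m<n$},\\
n!\,\rho^{[n]}(gh)/\theta^{(2n)},&\text{if $m=n$}.
\end{cases}
\end{equation*}
\end{lemma}

\begin{proof}
Put $G:=\zeta^m(g)$. By \eqref{e:centred} and symmetry, $h$ is orthogonal to
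all terms of $D_{n,m}G$ with $I\ne[n]$. Hence \eqref{e:dual} gives
\begin{equation*}
\rho^{[n]}(h\,D_{n,m}G)=(\theta+n)^{(m)}\rho^{[n]}(h\,T_nG)
=\theta^{(n+m)}\,\BE G\zeta^n(h).
\end{equation*}
The left-hand side is evaluated by Lemma \ref{l:difference}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:chaos}]
Consider the spaces of polynomials
\begin{equation*}
\bP_n:=\{\zeta^n(g):g\in L^2_s(\rho^{[n]})\}\subset L^2(\zeta),\quad n\in\N_0.
\end{equation*}
Symmetrizing $g$ or adding a dummy variable does not change the integral.
Hence $\bP_n$ contains $\zeta^j(g)$ for all $j\le n$ and all
$g\in L^2(\rho^{[j]})$. By Lemma \ref{l:difference}, $\bP_n$ is the set of
fixed points of the continuous map $G\mapsto\zeta^n(D_{n,n}G)/n!$, so it is
closed. The union of the $\bP_n$ contains all products
$\zeta(B_1)\cdots\zeta(B_k)$ with $B_1,\ldots,B_k\in\cX$, and so it is dense by
the monotone class theorem (cf.\ \cite[Lemma 2]{Peccati08}). We thus have an
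orthogonal expansion
\begin{equation*}
F=\BE F+\sum_{n=1}^\infty F_n,
\end{equation*}
where $F_n$ is the projection of $F$ onto $\bP_n\cap\bP_{n-1}^\perp$.

Fix $n\in\N$ and write $F_n=\zeta^n(g)$ with $g\in L^2_s(\rho^{[n]})$. We claim
that $g=f_n$. Decompose $F=U+F_n+V$, where $U\in\bP_{n-1}$ and $V\perp\bP_n$.
The duality \eqref{e:dual} shows that $T_jG=0$ whenever $G\perp\bP_j$.
Therefore
\begin{equation}\label{e:vanish}
T_jV=0\quad(j\le n),\qquad T_jF_n=0\quad(j<n).
\end{equation}
In particular $D_{n,n-1}V=0$, while $D_{n,n-1}U=0$ by Lemma
\ref{l:difference}. Moreover, by \eqref{e:vanish} only the term $I=[n]$
survives in $D_{n,n-1}F_n$ and in $D_{n,n}F_n$. Since
$(\theta+2n-1)(\theta+n)^{(n-1)}=(\theta+n)^{(n)}$, we obtain
\begin{equation}\label{e:main}
n!f_n=(\theta+2n-1)D_{n,n-1}F_n=(\theta+n)^{(n)}\,T_nF_n=D_{n,n}F_n=n!\,g,
\end{equation}
where the last equality is Lemma \ref{l:difference} again. This proves the
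claim and hence \eqref{e:chaos}.

For $u\in L^2(\rho^{[n-1]})$ it follows from \eqref{e:dual} and
$F_n\perp\bP_{n-1}$ that
\begin{equation*}
\int u(x_1,\ldots,x_{n-1})\,T_nF_n(x)\,\rho^{[n]}(\dd x)
=\theta^{(n)}\,\BE F_n\zeta^{n-1}(u)=0.
\end{equation*}
So $T_nF_n\in\bH_n$, and \eqref{e:main} shows that $f_n\in\bH_n$.

Finally, suppose that \eqref{e:chaos} also holds with kernels $g_n\in\bH_n$.
Subtracting the two expansions and using Lemma \ref{l:orth}, we get
\begin{equation*}
0=\BE\bigg(\sum_{n=1}^\infty\zeta^n(f_n-g_n)\bigg)^2
=\sum_{n=1}^\infty\frac{n!}{\theta^{(2n)}}\,\rho^{[n]}\big((f_n-g_n)^2\big),
\end{equation*}
which proves uniqueness.
\end{proof}

\begin{remark}\rm
Theorem \ref{t:chaos} and Lemma \ref{l:orth} also give the isometry of
\cite{Peccati08,LastPicker26}. If $F,G\in L^2(\zeta)$ have kernels $f_n$ and
$g_n$, then
\begin{equation*}
\BE FG=(\BE F)(\BE G)
+\sum_{n=1}^\infty\frac{n!}{\theta^{(2n)}}\,\rho^{[n]}(f_ng_n).
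\end{equation*}
\end{remark}

\appendix
\section{The Mecke-type equation}\label{sec:Mecke}

For completeness we verify \eqref{e:Mecke}. Let $B_1,\ldots,B_d$ be a
measurable partition of $\BX$, let $k_1,\ldots,k_d\in\N_0$ have sum $k$, and
put $P(\mu):=\prod_i\mu(B_i)^{k_i}$. The moments of the Dirichlet distribution
are
\begin{equation}\label{e:Dirmoment}
\BE P(\zeta_\alpha)=\frac{1}{\alpha(\BX)^{(k)}}\prod_{i=1}^d\alpha(B_i)^{(k_i)}.
\end{equation}
Passing to common refinements, we see that the functions $P$ span an algebra.
It contains the constants and generates $\cM_1$. By \eqref{e:Dirmoment} and
the monotone class theorem, the distribution of $\zeta_{\rho+\delta_x}$
therefore depends measurably on $x\in\BX^n$.

Now let $C:=B_{j_1}\times\cdots\times B_{j_n}$, where $B_i$ occurs $n_i$ times,
and put $a_i:=\rho(B_i)$. By \eqref{e:rising} we have
$\rho^{[n]}(C)=\prod_i a_i^{(n_i)}$. For $f(\mu,x):=P(\mu)\I_C(x)$, equation
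\eqref{e:Mecke} thus becomes
\begin{equation*}
\frac{\theta^{(n)}}{\theta^{(n+k)}}\prod_{i=1}^d a_i^{(n_i+k_i)}
=\frac{1}{(\theta+n)^{(k)}}\prod_{i=1}^d a_i^{(n_i)}(a_i+n_i)^{(k_i)},
\end{equation*}
which holds because $w^{(r+s)}=w^{(r)}(w+r)^{(s)}$. These functions $f$ span an
algebra that contains the constants and generates
$\cM_1\otimes\cX^{\otimes n}$. Both sides of \eqref{e:Mecke} are integrals of
$f$ with respect to finite measures, so the monotone class theorem extends the
equation to all measurable $f\ge0$.

\end{document}
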